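# Landau damping in two-dimensional dilute Bose gases to all orders

Claude

*Autonomous unpublished manuscript*

*The decay of a phonon in a two-dimensional Bose gas at low temperature is calculated beyond the golden rule. Even at weak coupling all planar diagrams contribute on the time scale of the damping. We sum them in closed form for any ratio of the phonon energy $cq$ to the temperature $T$. The long-time decay rate equals the usual Landau–Beliaev rate only above the threshold $cq=2\pi T/\sqrt3$. Below it the rate is smaller and is found explicitly. At long wavelengths the law $\gamma\propto T^2q$ is replaced by $Tq^2\ln(T/cq)$.*

Sound waves can now be excited in uniform two-dimensional atomic gases, and their damping has been measured [1]. It is attributed to the Landau mechanism, in which a thermal excitation absorbs a quantum of the wave. Since these gases are weakly interacting, it is natural to calculate the effect in the lowest order of perturbation theory.

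The general lowest-order formula is due to Pitaevskii and Stringari [2], who recovered from it the known three-dimensional results at low and high temperature [3]. Later work included Beliaev decay, finite momenta and general potentials [4], and Chung and Bhattacherjee treated two dimensions [5]. All these calculations use the golden rule. Castin, Serafin and Sinatra [6] discovered that in two dimensions this rule does not become exact as $T\to0$. From a resummation in which the fourth order is regularized by hand, they estimated a long-wavelength rate about three times smaller. To our knowledge the exact decay law has not been found.

In this letter we obtain it, for a two-dimensional gas at low temperature and weak coupling. The result is Eq. (20), whose first order is the golden rule. The long-time rates are given by Eqs. (23) and (28). We use the standard small-angle and secular approximations and take the weak coupling limit term by term in the perturbation series. The summation of the series involves no further approximation.

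Let $n$ be the density, $g$ the coupling constant and $c=(gn/m)^{1/2}$ the sound velocity, with $\hbar=k_B=1$. For $\tau=T/mc^2\ll1$ the phonons have energy $cq+q^3/8m^2c$ and interact at angles of order $\tau$. The three-phonon matrix element then reduces to $(9c\,qq_1q_2/8mn)^{1/2}$ [2,5,6]. We write momenta as $(T/c)(p,\sqrt3\,\tau r/2)$ and put $t'=3\tau^2Tt/2$. The energy becomes $Tp+\frac32\tau^2T\omega$, with $\omega=p^3/12+r^2/4p$. With ${\bf k}=(p,r)$ and $b(-{\bf k})=b^\dagger({\bf k})$, the slowly varying amplitudes obey

$$
i\frac{db({\bf k})}{dt'}=\frac{{\rm sgn}\,p}{2}\sqrt{\frac{\kappa}{4\pi}}\int d{\bf k}_1\,|pp_1p_2|^{1/2}e^{i\Omega t'}\,b({\bf k}_1)b({\bf k}_2),\qquad \kappa=\frac{\sqrt3\,mg}{4\pi}, \tag{1}
$$

where ${\bf k}_2={\bf k}-{\bf k}_1$ and $\Omega=\omega-\omega_1-\omega_2$. This is the quantum Kadomtsev–Petviashvili equation. To leading order in $\tau$ the Gibbs state is Gaussian, with occupations $(e^p-1)^{-1}$. It is stationary because longitudinal momentum is conserved.

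We study the correlation $\langle b({\bf k},t')b^\dagger({\bf k},0)\rangle$ at ${\bf k}=(Q,0)$, where $Q=cq/T$, and call $G$ its ratio to its initial value. The limit $\kappa\to0$ is taken at fixed

$$
s=\kappa t'=\nu t,\qquad \nu=\frac{3\sqrt3\,T^3}{8\pi nc^2}. \tag{2}
$$

The golden rule predicts $G=e^{-\gamma t}$, with

$$
\gamma=\frac{\nu}{12}\,(Q^3+4\pi^2Q). \tag{3}
$$

The two terms are the Beliaev and Landau rates of [5].

In the secular approximation one inserts in (1) a smooth even window $F(\Omega)$, with $F(0)=1$, of width $\Omega_0$. We choose $\kappa\ll\Omega_0\ll\kappa^{1/2}$. The omitted terms produce collisions of higher order in $\kappa$ and a frequency shift. The shift vanishes at order $\kappa$: since $\Omega$ is quadratic in $r_1$ with two real zeros, the principal value of $\int dr_1/\Omega$ is zero.

Following Zakharov and Schulman [7], we describe a phonon by two labels,

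$$
p=\xi'-\xi,\qquad r=\xi'^2-\xi^2,\qquad \omega=(\xi'^3-\xi^3)/3 . \tag{4}
$$

Every resonance then has the form $(\xi_i,\xi_j)\leftrightarrow(\xi_i,\xi_k)+(\xi_k,\xi_j)$. This degeneracy is known to give the kinetic equation infinitely many invariants [7,8]. Our phonon has labels $\xi_a=-Q/2$ and $\xi_b=Q/2$. The field $\beta(\xi,\xi')=-i\,{\rm sgn}\,p\,\sqrt{2|p|}\,b$ has the contraction

$$
\langle\beta(\xi_i,\xi_j)\beta(\xi_j',\xi_i')\rangle=f_jw_{ij}\,\delta(\xi_i-\xi_i')\delta(\xi_j-\xi_j'),\qquad f_j=e^{\xi_j},\quad w_{ij}=\frac1{|f_i-f_j|}, \tag{5}
$$

which covers both orders of the operators. The two factors in (1) commute, so the two zeros of $\Omega$ contribute equally. Using $d{\bf k}_1=2\,d\xi_k\,d\Omega/|p|$ we find

$$
\frac{d\beta(\xi_i,\xi_j)}{dt'}=-\sqrt{\frac\kappa{2\pi}}\int d\xi_k\,d\Omega\;\sigma_{ij}^k\,F(\Omega)e^{i\Omega t'}\beta(\xi_i+\delta_i,\xi_k)\,\beta(\xi_k+\delta_k,\xi_j-\delta_j). \tag{6}
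$$

Here $\sigma^k_{ij}={\rm sgn}[(\xi_k-\xi_i)(\xi_k-\xi_j)]$. To first order in $\Omega$ the shifts satisfy $\sum\delta=\sum\xi\delta=0$ and $\sum\xi^2\delta=\Omega$. Thus $\delta_i=\Omega/[(\xi_i-\xi_j)(\xi_i-\xi_k)]$, and cyclically. Higher orders are negligible because $\Omega_0^2t'\to0$. We temporarily cut off large $|\xi|$ and small $|p|$.

We now iterate (6). The term of order $\kappa^N$ in the correlation is an ordered product of $2N+2$ fields. They form the sides of a polygon, which the $2N$ interactions divide into triangles. Wick's theorem glues the sides in pairs. A surface of genus $\mathsf g$ has $N-2\mathsf g$ vertices besides $a$ and $b$.

Each of these vertices carries a free label $\xi_k$, and a delta function requiring the shifts $\delta$ around it to add up to zero. Write this delta function as $\int du_k\,e^{iu_k\sum\delta}/2\pi$, and set $u_a=u_b=0$. The integral over $\Omega$ in the triangle $ijk$ then gives $2\pi h(t'-t_{ijk})$. Here $h$ is a pulse of unit area and width $1/\Omega_0$, and

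$$
t_{ijk}=-\frac{u_i}{(\xi_i-\xi_j)(\xi_i-\xi_k)}-\frac{u_j}{(\xi_j-\xi_i)(\xi_j-\xi_k)}-\frac{u_k}{(\xi_k-\xi_i)(\xi_k-\xi_j)} .
$$

The conditions $0<t_{ijk}<t'$ confine each $u_k$ to a range of order $t'$. The diagram is therefore of order $\kappa^Nt'^{\,N-2\mathsf g}=s^N/t'^{\,2\mathsf g}$. As in the expansion of 't Hooft [9], the planar diagrams survive and the others do not.

In a planar diagram the product of fields walks around a tree, crossing each edge once in each direction. By (5), each edge gives a factor $w_{ij}$ and each vertex other than $a$ gives a factor $f_j$. Hence

$$
G=\sum_{N\ge0}\frac{\kappa^N}{N!}\int\prod_{k=1}^N f_k\,d\xi_k\,du_k\;G_N , \tag{7}
$$

where $G_N$ is defined by a classical system of $N+2$ labels, with $\beta_{ji}=\beta_{ij}^*$:

$$
\frac{d\beta_{ij}}{dt'}=-\sum_{k\ne i,j}\sigma_{ij}^k\,h(t'-t_{ijk})\,\beta_{ik}\beta_{kj}. \tag{8}
$$

To obtain $G_N$, expand $\beta_{ab}(t')\beta_{ba}(0)/w_{ab}$ in the initial values. Keep the monomials $\prod|\beta_{ij}|^2$ whose edges form a tree on all the labels, and replace $|\beta_{ij}|^2$ by $w_{ij}$.

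The cutoff at small $|p|$ can now be removed. The slopes $(u_i-u_j)/(\xi_i-\xi_j)$ of two sides of a triangle differ by $t_{ijk}$ times a difference of labels, so all slopes are $O(t')$. Integration over the $u$'s along the tree then cancels the singularity of each $w_{ij}$.

The system (8) can be integrated. The construction is a form of the discrete three-wave map [10], with coordinates of the type used by Lu and by Joe [11]. Let $M$ be a positive Hermitian matrix indexed by the labels in increasing order. Write $\Delta_A$ for its principal minors and $\Delta=\det M$. For a set $A$ not containing $i,j$, define the Schur complement and the partial correlation

$$
M^A_{ij}=M_{ij}-M_{iA}(M_{AA})^{-1}M_{Aj},\qquad \rho_{ij|A}=M^A_{ij}/(M^A_{ii}M^A_{jj})^{1/2}.
$$

By a *sorting* we mean a sequence of exchanges of neighbours that reverses the order of the labels and exchanges each pair once. Let $A$ be the set standing before $i$ and $j$ when they are exchanged. Define $\beta_{ij}$ to have the phase of $\rho_{ij|A}$, with $e^{-|\beta_{ij}|^2}=1-|\rho_{ij|A}|^2$.

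For every sorting these variables are coordinates on the matrices $M$, up to a positive rescaling $M_{ij}\to\alpha_iM_{ij}\alpha_j$. Moreover, independent Gaussian $\beta_{ij}$ of variance $\theta w_{ij}$ correspond, for every sorting, to the same scale-invariant measure

$$
\prod_l\left(\frac{\Delta}{\Delta_{\le l}\Delta_{>l}}\right)^{(f_{l+1}-f_l)/\theta}\frac{dM}{\Delta\prod_l\Delta_{\le l}\Delta_{>l}} . \tag{9}
$$

To prove this, first take the sorting that moves the first label to the end, then the second, and so on. Here $A$ consists of the labels between $i$ and $j$. At unit diagonal the map from $M$ to $\beta$ is triangular, with

$$
e^{-|\beta_{ij}|^2}=\frac{\Delta_{[i,j]}\Delta_{[i+1,j-1]}}{\Delta_{[i,j-1]}\Delta_{[i+1,j]}},\qquad d^2\beta_{ij}=\frac{\Delta_{[i+1,j-1]}}{\Delta_{[i,j]}}\,d^2M_{ij}.
$$

The products telescope to (9). Apart from reordering disjoint exchanges, any other sorting is reached by moves on three adjacent labels. Such a move replaces $(\rho_{12},\rho_{13|2},\rho_{23})$ by $(\rho_{12|3},\rho_{13},\rho_{23|1})$, all evaluated in a common Schur complement. The second triple is minus the first triple of the inverse $3\times3$ matrix. Inversion sends $dM$ to $\Delta^{-6}dM$, and each minor to the complementary minor divided by $\Delta$. It thus preserves (9) for three labels, which completes the proof.

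One consequence will be needed. For disjoint sets $A$ and $D$, the restriction of $M^A$ to $D$ is distributed according to (9) for the set $D$ alone. To see this, choose a sorting that brings $A$ to the front, places $D$ next in increasing order, and then reverses $D$.

Now order the labels by decreasing $u_k+y\xi_k+t'\xi_k^2$. As $y$ runs from $-\infty$ to $\infty$ this defines a sorting, which undergoes the above move at each time $t'=t_{ijk}$. Through third order the move reads

$$
\begin{aligned}
\beta_{12}&\to\beta_{12}-\beta_{13}\beta_{32}+\tfrac12\beta_{12}(|\beta_{13}|^2-|\beta_{23}|^2),\\
\beta_{23}&\to\beta_{23}-\beta_{21}\beta_{13}+\tfrac12\beta_{23}(|\beta_{13}|^2-|\beta_{12}|^2),\\
\beta_{13}&\to\beta_{13}+\beta_{12}\beta_{23}-\tfrac12\beta_{13}(|\beta_{12}|^2+|\beta_{23}|^2).
\end{aligned} \tag{10}
$$

Integration of (8) across one pulse gives the same expressions, and in our limit pulses of different triples do not overlap.

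Terms of fourth or higher degree in either map are irrelevant. Such a term is an open walk of at least four steps on three labels, so it contains an alternation $i\ldots j\ldots i\ldots j$. Further substitutions preserve the alternation, whereas a walk around a tree has none. In calculating $G_N$ we may therefore hold $M$ fixed and let only the sorting evolve.

For the pair $a,b$, a label $k$ enters the set $A$ at time $t_{abk}$ if $|\xi_k|>Q/2$, and leaves it if $|\xi_k|<Q/2$. Labels that do neither between $0$ and $t'$ drop out of the correlation, by the consequence of (9) just noted. Integration over $u_k$ thus leaves in (7) the weight

$$
s\,e^{\xi_k}\,|\xi_k^2-Q^2/4|\,d\xi_k . \tag{11}
$$

Denote by $K$, $I$ and $L$ the sets of labels with $\xi\le\xi_a$, $\xi_a<\xi<\xi_b$ and $\xi\ge\xi_b$. Put $D=K\cup L$, $P=(M_{DD})^{-1}$ and $S=M^I$. The quantity to be averaged is

$$
\rho_{ab|D\setminus\{a,b\}}\;\rho_{ba|I}=-P_{ab}S_{ba}\,(P_{aa}S_{aa}P_{bb}S_{bb})^{-1/2}. \tag{12}
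$$

It is convenient to collect the tree terms in generating functions. For $i,j\in D$, let $d_i$ and $c_{ij}=c_{ji}$ be the sums of the tree terms of $P_{ii}S_{ii}$ and $P_{ij}S_{ji}$. Each vertex $k$ other than the roots ($i$, or $i$ and $j$) is marked by a factor $\epsilon_k$, with $\epsilon_k^2=0$.

If all $\beta$'s joining two groups of labels vanish, $M$ is block diagonal. Every monomial of these quantities is therefore a connected graph containing the roots. Among the monomials that involve a given set of labels, the trees give the lowest power of $\theta$ in the Gaussian average. They can be extracted from averages with (9) by inclusion and exclusion over subsets of labels, and so do not depend on the sorting.

Multiplication by a one-root quantity, such as $P_{ii}S_{ii}$, multiplies the generating functions. Indeed, phase invariance forces this factor to use each of its edges in both directions, and $\epsilon_k^2=0$ excludes shared vertices. The generating function of the $G_N$ is consequently $-c_{ab}/[w_{ab}(d_ad_b)^{1/2}]$, taken at $\epsilon_a=\epsilon_b=0$. Furthermore $P_{ii}S_{ii}=\Delta_{D\setminus i}\Delta_{I\cup i}/(\Delta_D\Delta_I)$, and at unit diagonal $\langle\ln\Delta_A\rangle=-\theta\sum w_{kl}$, summed over the pairs in $A$. Hence

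$$
d_i=\exp\Big(\sum_{k\in D\setminus i}\epsilon_kw_{ik}-\sum_{k\in I}\epsilon_kw_{ik}\Big). \tag{13}
$$

The $c_{ij}$ follow from an integration by parts. Let $\chi_j(k)=1,\frac12,0$ for $k<j$, $k=j$, $k>j$, and introduce the standard quadratic bracket

$$
\{M_{ji},M_{kl}\}=[\chi_j(k)-\chi_i(l)]\,M_{ki}M_{jl}.
$$

The vector field $\{M_{ji},\cdot\}$ annihilates $\Delta$ and has divergence $(j-i)M_{ji}$. Acting on $\ln(\Delta_{\le l}\Delta_{>l})$ it gives $M_{ji}$ for $i\le l<j$, $-M_{ji}$ for $j\le l<i$, and zero otherwise. The measure (9) thus satisfies $\theta\langle\{M_{ji},O\}\rangle=(f_j-f_i)\langle M_{ji}O\rangle$. There are no boundary terms for small $\theta$, and a cutoff on the diagonal entries drops out of scale-invariant averages.

The identity also holds with $S_{ji}$ in place of $M_{ji}$. The second derivatives of $S_{ji}$ cancel by antisymmetry of the bracket, and $S_{ji}$ transforms like $M_{ji}$ under conjugation by diagonal matrices.

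Let $\chi$ and $\bar\chi$ be the indicator functions of $K$ and $L$. For $j\in I$ one has $\chi_j=\chi$ on $D$. For indices in $D$ this gives

$$
\{S_{ji},M_{kl}\}=[\chi_j(k)-\chi(k)]S_{ki}M_{jl}-[\chi_i(l)-\chi(l)]M_{ki}S_{jl}+[\chi(k)-\chi(l)]S_{ki}S_{jl}.
$$

We take $O=P_{ij}$, use $\delta P=-P\,\delta M\,P$, and keep the lowest power of $\theta$ for each set of labels. The last term factorizes, since it gives two disjoint trees rooted at $i$ and $j$. Define $C_{ik}=d_i\delta_{ik}+c_{ik}\epsilon_k$ (with $c_{ii}=0$), $X=C\chi$ and $\bar X=C\bar\chi$. At $\epsilon_i=\epsilon_j=0$ we obtain the closed equation

$$
(f_i-f_j)\,c_{ij}=(C\chi_j)_i-(C\chi_i)_j-X_i+X_j+X_i\bar X_j-\bar X_iX_j . \tag{14}
$$

Together with (13), it determines $c_{ij}$ uniquely, order by order in $\epsilon$.

To solve (14) we treat the $\epsilon_k$ as ordinary numbers and discard their squares at the end. A star will denote the adjoint for the scalar product $\sum_k\epsilon_kx_ky_k$, and $(x\otimes y)_{ij}=x_iy_j\epsilon_j$. Let $\Lambda_{kk}=f_k$ and $\Lambda_{kj}=[\chi_j(k)-\chi(k)]\epsilon_j$ for $j\ne k$. Equation (14) follows from $C\Lambda-\Lambda^*C=\bar X\otimes X-X\otimes\bar X$, which is linear in $C^{-1}$:

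$$
\Lambda C^{-1}-C^{-1}\Lambda^*=\bar\chi\otimes\chi-\chi\otimes\bar\chi . \tag{15}
$$

The matrix $\Lambda$ has a lower triangular block on $K$ and an upper triangular block on $L$. The solution of $(\Lambda-z)x=\chi+\bar\chi$ is

$$
x_k=\frac1{f_k-z}\prod_j\Big(1\pm\frac{\epsilon_j}{f_j-z}\Big)\equiv\sum_l\frac{R_{kl}}{f_l-z}. \tag{16}
$$

For $k\in K$ one takes the upper sign and $j<k$, and for $k\in L$ the lower sign and $j>k$. The columns of $R$ are eigenvectors of $\Lambda$ with eigenvalues $f_l$. The limit $z\to\infty$ shows that $R\chi=\chi$ and $R\bar\chi=\bar\chi$.

It follows that $C^{-1}=RBR^*$ solves (15), provided the only off-diagonal elements of $B$ are $B_{kl}=w_{kl}\epsilon_l$ with $k$ and $l$ in different blocks. At $\epsilon_k=0$ one has $C_{kk}=1/(R_{kk}^2B_{kk})$. Comparison with (13) gives $B_{kk}=e^{\psi(f_k)}$ on $K$ and $B_{kk}=e^{-\psi(f_k)}$ on $L$, where

$$
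\psi(z)=\sum_{j\in D}\frac{\epsilon_j}{z-f_j}-\sum_{j\in I}\frac{\epsilon_j}{z-f_j} \tag{17}
$$

and the singular term is omitted. Columns $a$ and $b$ of $R$ contain only their diagonal elements, so $(B^{-1})_{ab}=R_{aa}R_{bb}C_{ab}$. Expanding $B^{-1}$ in its off-diagonal part, we find the generating function

$$
\frac{e^{[\psi(f_b)-\psi(f_a)]/2}}{w_{ab}}\Big[w_{ab}+\sum_{l\in L,\,k\in K}w_{al}\,\epsilon_le^{\psi(f_l)}\,w_{lk}\,\epsilon_ke^{-\psi(f_k)}\,w_{kb}+\dots\Big]. \tag{18}
$$

The dots stand for all longer chains alternating between $L$ and $K$.

Since $\epsilon^2=0$, the factors $\epsilon_le^{\psi(f_l)}$ and $\epsilon_ke^{-\psi(f_k)}$ are the residues of $e^{\psi}$ and $-e^{-\psi}$. The sums over $L$ and $K$ are therefore integrals along the circles $|z|=f_b$ and $|z|=f_a$. In this form the other labels enter only through $\psi$. The sum (7), with the weight (11), then simply replaces (17) by

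$$
\psi(-e^\eta)=-s\int\frac{(\xi^2-Q^2/4)\,d\xi}{1+e^{\eta-\xi}}={\rm const}+s\,\Phi(\eta),\qquad \Phi(\eta)=\frac{\eta^3}3+\Big(\frac{\pi^2}3-\frac{Q^2}4\Big)\eta , \tag{19}
$$

for $|{\rm Im}\,\eta|\le\pi$. The constant cancels in (18), which has allowed us to remove the cutoff on $\xi$.

The points $f_b$ and $f_a$ correspond to $\eta_b=Q/2+i\pi$ and $\eta_a=-Q/2+i\pi$. There $\Phi(\eta_b)=-\Phi(\eta_a)=-\gamma/\nu$, so the exponential in front of (18) is $e^{-\gamma t}$. Put $z=-e^{\eta}$ on the outer circle and $z=-e^{-\eta'}$ on the inner one. Each inner link of a chain becomes

$$
\frac1{2\sinh[(\eta+\eta')/2]}=\sum_{j\ge0}e^{-(j+1/2)(\eta+\eta')},
$$

and each end link becomes $1/[2\cosh(\eta/2+Q/4)]$. Summing the geometric series, we arrive at our main result:

$$
G=e^{-\gamma t}\sum_{j,k\ge0}v_j\,\big[(1-H^2)^{-1}\big]_{jk}\,v_k , \tag{20}
$$

where

$$
H_{jk}=\int_{Q/2-i\pi}^{Q/2+i\pi}\frac{d\eta}{2\pi i}\;e^{s\Phi(\eta)-(j+k+1)\eta},\qquad v_j=(1-e^{-Q})^{1/2}\,(-e^{-Q/2})^j . \tag{21}
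$$

The matrix $H$ is of trace class, is entire in $s$, and vanishes at $s=0$. The series (7) therefore has a nonzero radius of convergence, and (20) is its meromorphic continuation. Its first terms are

$$
Ge^{\gamma t}=1+\frac{s^2}{4}\sinh\frac Q2\int_0^\infty\!\!\int_0^\infty\frac{p(p+Q)\,p'(p'+Q)\,dp\,dp'}{\sinh\frac{p+Q}2\,\sinh\frac{p'+Q}2\,\sinh\frac{p+p'+Q}2}+O(s^3). \tag{22}
$$

The golden rule gives the initial slope correctly, but the correction to it contains no small parameter.

We now use (20) to find the decay at long times. There are two regimes, separated by $Q_c=2\pi/\sqrt3$.

For $Q>Q_c$ put $\eta_0=(Q^2-Q_c^2)^{1/2}/2$, so that ${\rm Re}\,\Phi(x+iy)=x(x^2/3-y^2-\eta_0^2)$. Move the path in (21) to the line $x=\eta_0$, joined to the end points along $y=\pm\pi$. On the whole of this path ${\rm Re}\,\Phi<0$. Hence the norm of $H$ vanishes exponentially, and

$$
G\,e^{\gamma t}\to1\qquad(s\to\infty,\ Q>Q_c). \tag{23}
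$$

Here the golden rule becomes exact again at long times.

For $Q<Q_c$ all powers of $H$ matter, and we use the Riemann–Hilbert form of the resolvent [12]. Let $\Psi=(\Psi_1,\Psi_2)$ be a bounded $2\times2$ matrix of unit determinant on the cylinder $\eta\equiv\eta+2\pi i$. It is analytic except for two jumps. Crossing ${\rm Re}\,\eta=Q/2$ to the right adds $e^{s\Phi}\Psi_1$ to $\Psi_2$. Crossing ${\rm Re}\,\eta=-Q/2$ to the left adds $e^{-s\Phi}\Psi_2$ to $\Psi_1$. Cauchy's formula, applied to the two functions $\det(\Psi_{1,2}(z),\Psi_2(f_a))/(z-f_a)$, gives integral equations whose iteration is the chain (18). Therefore

$$
G=e^{-\gamma t}\det\big(\Psi_1(\eta_b),\Psi_2(\eta_a)\big). \tag{24}
$$

Following Deift and Zhou [13], we let the two contours merge along a segment $\Sigma=[-iy_0,iy_0]$ and replace $\Phi$ by a modified phase $\phi$. Put $\lambda=\cos(y_0/2)$ and $\varrho(x)=[\sinh^2(x/2)+\lambda^2]^{1/2}$. Define $\phi$ by $\phi(iy_0)=0$ and

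$$
\phi'(\eta)=\Big(\cosh^2\frac\eta2-\lambda^2\Big)^{1/2}\int_{-\infty}^\infty\frac{x\,dx}{\varrho(x)\cosh[(x-\eta)/2]} . \tag{25}
$$

The root is odd, cut along $\Sigma$, and positive for $\eta>0$. Thus $\phi$ is odd and takes opposite values on the two sides of $\Sigma$. As ${\rm Re}\,\eta\to\infty$, the difference $\phi'-\Phi'$ vanishes exponentially provided that

$$
Q^2=8\int_0^\infty x\Big[1-\frac{\sinh(x/2)}{\varrho(x)}\Big]dx . \tag{26}
$$

The right side increases from $0$ to $Q_c^2$ as $\lambda$ goes from $0$ to $1$, so (26) fixes $\lambda$ uniquely. On the edges of the strip

$$
\phi'(x\pm i\pi)=\pm2\pi ix-\varrho(x)Y(x),\qquad Y(x)={\rm P}\!\!\int_{-\infty}^\infty\frac{x'\,dx'}{\varrho(x')\sinh[(x'-x)/2]} . \tag{27}
$$

The difference between the two edges is the same as for $\Phi'$. Consequently $\phi-\Phi$ is bounded and periodic.

The signs of ${\rm Re}\,\phi$ must be checked. For $\eta=iy$ with $0<y\le\pi$, the integral in (25) is $i$ times a positive number. It follows that $\phi>0$ on the right side of $\Sigma$, and that $\phi$ vanishes with exactly the power $3/2$ at its ends. On the rest of the imaginary axis ${\rm Re}\,\phi=0$ and $\phi'<0$.

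We also need $Y(x)>0$ for $0<x\le\pi/\sqrt3$. Fold the integral in (27) onto $x'>0$ and use the fact that $\sinh(x'/2)/\varrho(x')$ is increasing. This gives

$$
\varrho(x)Y(x)\ge2\sinh x\;{\rm P}\!\!\int_0^\infty\frac{x'\,dx'}{\cosh x'-\cosh x}\ge2\Big(x+\frac{\pi^2}6\tanh x-x^2\Big).
$$

For the second inequality write $x'=x+(x'-x)$. The first part contributes $-x^2/\sinh x$ to the integral. The remaining integrand is at least $1/\sinh x$ for $x'<x$, and at least $(x'-x)/[(e^{x'-x}-1)\cosh x]$ for $x'>x$. The final bracket is concave, vanishes at $0$ and is positive at $\pi/\sqrt3$, which proves the claim.

The right contour can thus run from $\pm iy_0$ beside the imaginary axis, and then along the edges to $Q/2\pm i\pi$, with ${\rm Re}\,\phi<0$ throughout. The left contour is its mirror image. Consider the matrix $\Theta$ with columns $\Psi_1e^{-s(\phi-\Phi)/2}$ and $\Psi_2e^{s(\phi-\Phi)/2}$. Away from $\pm iy_0$ its jumps tend exponentially to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on $\Sigma$ and to the identity elsewhere.

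Under these conditions, with a phase vanishing as the power $3/2$, the neighbourhoods of the end points are described by Airy functions. The solution then exists for large $s$ and, away from the end points, differs by $O(1/s)$ from that of the limiting problem [13]. The latter is a rotation through the angle

$$
\pm\frac1{4i}\ln\frac{\sinh[(\eta-iy_0)/2]}{\sinh[(\eta+iy_0)/2]}.
$$

Substitution in (24) gives, for $Q<Q_c$,

$$
G=Z\,e^{-\Gamma t}\,[1+O(1/s)],\qquad \Gamma=\nu\int_0^{Q/2}\varrho(x)Y(x)\,dx,\qquad Z=\Big[1+\frac{1-\lambda^2}{\lambda^2}\tanh^2\frac Q4\Big]^{-1/2}, \tag{28}
$$

where we used $\Gamma=-\nu\phi(\eta_b)$.

The rate $\Gamma$ is positive, and it is strictly smaller than the golden rule value. Indeed, Poisson's formula for ${\rm Re}(\phi-\Phi)$ on the right half of the cylinder reads

$$
\gamma-\Gamma=\nu\int_{-y_0}^{y_0}\frac{dy}{2\pi}\;\frac{\phi(iy+0)\,\sinh(Q/2)}{\cosh(Q/2)+\cos y}>0 .
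$$

Near the threshold, (25) and (26) give $\phi\simeq(\eta^2+y_0^2)^{3/2}/3$ and $Q_c^2-Q^2\simeq2y_0^2$. Hence

$$
\gamma-\Gamma\simeq\frac{\nu}{64}\tanh\frac{Q_c}4\;(Q_c^2-Q^2)^2 , \tag{29}
$$

and the damping rate is not analytic at $cq=2\pi T/\sqrt3$.

The largest effect occurs for $Q\ll1$, where the Landau process dominates (3). Equation (26) becomes $Q^2\simeq16\lambda^2\ln(1/\lambda)$, so that $\lambda\ll Q$. With logarithmic accuracy we may put $Y\simeq8\ln(1/Q)$ and $\varrho\simeq x/2$ in (28). The result is

$$
\Gamma\simeq\frac{3\sqrt3}{16\pi}\,\frac{Tq^2}{n}\,\ln\frac{T}{cq},\qquad Z\simeq\Big(\ln\frac T{cq}\Big)^{-1/2}. \tag{30}
$$

The golden rule gives instead $\gamma\simeq\sqrt3\,\pi T^2q/8nc$. The ratio $\Gamma/\gamma$ therefore tends to zero, rather than to a finite fraction as estimated in [6]. The parametrization (4) suggests the physical reason. A thermal phonon resonates with the wave when the two share a label, and a collision can change its other label without taking it out of resonance. Successive absorptions and emissions are then not independent.

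We close with the conditions of validity. The limits were taken in the order $\tau\to0$, $\kappa\to0$, $s\to\infty$, at fixed $Q$. The next term of the Bogoliubov spectrum removes the degeneracy (4) after a time $t'\sim\tau^{-2}$. We therefore expect (20) to describe a real gas when $(T/mc^2)^2\ll mg\ll1$ and, up to logarithms, $Q\gg mg$. This requires lower temperatures than those of [1]. In three dimensions the degeneracy is absent, and the present effect does not modify the results of [2].

We have not bounded the remainder of the perturbation series at finite coupling. The matrix $1-H^2$ has been shown to be invertible for small $s$ and, if $Q\ne Q_c$, for large $s$. It is invertible for all $s\ge0$ when $Q^2\ge2\pi^2$, because then $|e^{s\Phi}|\le1$ in (21) and $\|H\|\le e^{-Q/2}$. For smaller $Q$ we have not proved invertibility at intermediate times. The asymptotic forms (23) and (28) of the function (20) do not depend on it.

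---

[1] J. L. Ville *et al.*, Phys. Rev. Lett. **121**, 145301 (2018).

[2] L. P. Pitaevskii and S. Stringari, Phys. Lett. A **235**, 398 (1997); cond-mat/9708104.

[3] P. C. Hohenberg and P. C. Martin, Ann. Phys. (N.Y.) **34**, 291 (1965); P. Szépfalusy and I. Kondor, *ibid.* **82**, 1 (1974).

[4] S. Giorgini, Phys. Rev. A **57**, 2949 (1998); P. O. Fedichev and G. V. Shlyapnikov, *ibid.* **58**, 3146 (1998); J. Dereziński and L. Pettinari, arXiv:2602.07701.

[5] M.-C. Chung and A. B. Bhattacherjee, New J. Phys. **11**, 123012 (2009); arXiv:0809.3632.

[6] Y. Castin, A. Serafin and A. Sinatra, C. R. Physique **24** (2023); arXiv:2307.12705.

[7] V. E. Zakharov and E. I. Schulman, Physica D **1**, 192 (1980).

[8] K. V. Kolluru, G. Krstulovic, A. C. Newell and S. Nazarenko, arXiv:2607.06119.

[9] G. 't Hooft, Nucl. Phys. B **72**, 461 (1974).

[10] S. M. Sergeev, nlin/0702041; V. V. Bazhanov, V. V. Mangazeev and S. M. Sergeev, J. Stat. Mech. P07004 (2008).

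[11] J.-H. Lu, Transform. Groups **4**, 355 (1999); H. Joe, J. Multivariate Anal. **97**, 2177 (2006).

[12] A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Int. J. Mod. Phys. B **4**, 1003 (1990).

[13] P. Deift and X. Zhou, Comm. Pure Appl. Math. **48**, 277 (1995); P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, *ibid.* **52**, 1491 (1999).
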